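# Asymptotic solutions to the Linial–Wilf problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(n,m;q)$ be the largest number of proper $q$-colourings of a graph with $n$ vertices and $m$ edges. Linial and Wilf asked for this quantity in the 1980s. Loh, Pikhurko and Sudakov expressed its exponential growth rate as the value of an optimisation problem, and Ma and Naves showed that optimal solutions come from partitions of the set of colours. The optimal partitions were known only in special ranges.

We describe these partitions for every $q$ and every edge density. Outside explicit windows of densities, of total length $O(\log q/q)$, all blocks but one are as equal as possible. This gives an explicit formula for the growth rate. At every density, all but $\log_2\log_2 q+O(1)$ blocks have one of two consecutive sizes, and the growth rate is the largest of polynomially many closed-form expressions. Both the term $\log_2\log_2 q$ and the order of the width of the windows are best possible. The proofs rest on a second-order exchange inequality for weighted partitions.

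## 1 Introduction

A *proper $q$-colouring* of a graph $G$ is a map $V(G)\to[q]:=\{1,\dots,q\}$ under which adjacent vertices receive different colours. Let $F(n,m;q)$ be the maximum number of proper $q$-colourings of a graph with $n$ vertices and $m$ edges, and call a graph *extremal* if it attains this maximum. The problem of determining $F(n,m;q)$ was raised independently by Linial [3] and Wilf [7]. We consider fixed $q\ge2$, large $n$ and
$$m=\Big(1-\frac1s\Big)\frac{n^2}2+o(n^2),\qquad 1<s<q. \tag{1.1}$$
Here $s$ is real. Its integer values give the densities of the Turán graphs $T_s(n)$.

Lazebnik [2] solved the case $q=2$. Loh, Pikhurko and Sudakov [4] introduced a general method, with which they treated $q=3$ for large $m\le n^2/4$, and every $q$ at low densities. Much of the later work concerns Lazebnik's conjecture that Turán graphs are extremal. The conjecture holds in several ranges, but Ma and Naves [5] disproved it in general. Table 1 lists the main cases in which the growth rate was known. Some further instances are solved in [5].

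| Colours | Density | Reference |
|---|---|---|
| $q=2$ | all | [2] |
| $q=3$ | $s\le2$ | [4] |
| any $q$ | $m/n^2$ up to about $1/(q\log q)$ | [4] |
| $q\le s+2$ | integer $s$ | [4, 5] |
| $q$ divisible by $s$ | integer $s$ | [6] |
| odd $q\ge5$ | $s=2$ | [1] |
| $q\ge100s^2/\log s$ | large integer $s$ | [5] |

*Table 1: Known cases.*

### 1.1 An optimisation problem

Logarithms are natural unless a base is shown. For a vector $\mathbf w$ indexed by the non-empty subsets of $[q]$, put
$$X(\mathbf w):=\sum_Aw_A,\qquad Y(\mathbf w):=\sum_{A\cap B\ne\emptyset}w_Aw_B,$$
where the second sum is over ordered pairs, including those with $A=B$.

**Problem $(q,s)$.** *Given $1<s\le q$, determine the maximum $\mathrm{OPT}_q(s)$ of $\sum_A\alpha_A\log|A|$ over all $\boldsymbol\alpha\ge0$ with $X(\boldsymbol\alpha)=1$ and $Y(\boldsymbol\alpha)\le1/s$.*

The graph $G_{\boldsymbol\alpha}(n)$ has a class of $\alpha_An+O(1)$ vertices for each $A$ in the support of $\boldsymbol\alpha$. Two vertices are adjacent when their classes are indexed by disjoint sets. We use the following results: Part (i) is [4, Theorems 3.1 and 3.2] (see also [5, Corollary 2.3]), and Part (ii) is [5, Proposition 2.4 and Theorem 3.1].

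**Theorem 1.1** ([4, 5]).

(i) *If (1.1) holds, then $F(n,m;q)=e^{(\mathrm{OPT}_q(s)+o(1))n}$, and every extremal graph is within edit distance $o(n^2)$ of $G_{\boldsymbol\alpha}(n)$ for some optimal solution $\boldsymbol\alpha$ of Problem $(q,s)$.*

(ii) *For $1<s\le q$, every optimal $\boldsymbol\alpha$ has $Y(\boldsymbol\alpha)=1/s$. Its support is either a partition of $[q]$ into $k\ge s$ sets, or a partition into $k=\lceil s\rceil$ sets together with the union of two of them.*

We call the sets of the partition *blocks*. Two blocks whose union lies in the support are *linked*, and all other blocks are *free*. Once the block sizes are known, the weights follow from Lagrange multipliers. To record the outcome, let $\Pi(t):=\log t\cdot\log(1-t)$ for $0<t<1$.

**Definition 1.2** (Shapes). A *shape* $S$ is a list of at least two positive integers with sum $q$, in which one pair $(b,u)$ may be marked as linked. Let $c_1,\dots,c_r$ be the list obtained by replacing the marked pair, if any, by $b+u$. Put
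$$\mu:=\frac1r\sum_i\log c_i,\qquad \nu:=\frac1r\sum_i(\log c_i-\mu)^2-\frac2r\,\Pi\Big(\frac b{b+u}\Big),$$
omitting the last term if no pair is marked. The shape is *$s$-admissible* in either of two cases:

- no pair is marked and $r=s$;
- $\nu(r-s)>0$, and $\lambda:=\mu-\sqrt{\nu s/(r-s)}$ is less than $\log a$ for every unmarked entry $a$, and less than $\log\frac{bu}{b+u}$ if a pair is marked.

Its *value* is then
$$\mathrm{val}(S,s):=\mu+\mathrm{sgn}(\nu)\sqrt{\nu(r-s)/s}.$$

**Lemma 1.3.** *Each $s$-admissible shape $S$ determines, up to permuting colours, a feasible solution of Problem $(q,s)$ with objective value $\mathrm{val}(S,s)$. Every optimal solution arises in this way.*

What remains of the asymptotic Linial–Wilf problem is therefore to find the optimal shapes. Theorem 1.1 does not say what the block sizes are, so it leaves a search through the partitions of the integer $q$.

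### 1.2 New results

A list of integers is *equitable* if any two entries differ by at most $1$.

**Definition 1.4** (Standard shapes and exceptional densities). A shape is *standard* if it has one of the following forms.

- No pair is marked, and for some $2\le k\le q$ and $1\le b\le q/k$ the entries are $b$ and the equitable partition of $q-b$ into $k-1$ parts.
- The entries are $1$ and the equitable partition of $q-1$ into $\lceil s\rceil-1$ parts, and the entry $1$ is linked to one of the others.

The number $s$ is *exceptional* for $q$ if $k:=\lceil s\rceil$ satisfies
$$k\le\frac q2\qquad\text{and}\qquad 0<k-s<\min\Big\{\frac23,\frac{20k}q\Big\}.$$

There are $O(q\log q)$ standard shapes. Our first theorem says that no others are needed outside the exceptional windows.

**Theorem 1.5.** *Let $1<s<q$, where $s$ is not exceptional for $q$. Then every optimal solution of Problem $(q,s)$ has standard shape. Hence, under (1.1),*
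$$\lim_{n\to\infty}\frac{\log F(n,m;q)}n=\max\{\mathrm{val}(S,s): S\text{ is standard and }s\text{-admissible}\}. \tag{1.2}$$

The theorem covers every $s$ with fractional part at most $1/3$ (in particular every Turán density), every $s>q/2$, and every fixed $s$ once $q$ is large. In terms of the edge density $1-1/s$, the windows have total length $O(\log q/q)$.

Our second theorem holds at all densities. Call a shape *$C$-lacunary* if, for some $a\in[q]$, one can delete all entries equal to $a$ or $a+1$, and at most $C$ further entries, so that the rest can be listed as $a_1,\dots,a_t$ with
$$t\le\log_2\log_2q\qquad\text{and}\qquad|a_i-a|\le Cq^{2^{1-i}}\quad\text{for all }i\in[t].$$

**Theorem 1.6.** *There is an absolute constant $C$ such that, for all $1<s<q$, every optimal solution of Problem $(q,s)$ has $C$-lacunary shape. There are $q^{O(1)}$ such shapes, and $\mathrm{OPT}_q(s)$ is the largest value of an $s$-admissible one.*

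The windows and the doubly logarithmic term are both unavoidable.

**Theorem 1.7.**

(i) *For infinitely many $q$ there is $s$ such that every optimal solution of Problem $(q,s)$ has no linked blocks and more than $\log_2\log_2q$ distinct block sizes.*

(ii) *There is $c>0$ such that, for all large $k$ and $q=k^2$, formula (1.2) fails for some $s$ with $ck/q\le k-s<1$.*

Theorem 1.1(i) turns these results into statements about graphs. When no blocks are linked, $G_{\boldsymbol\alpha}(n)$ is complete multipartite. Its parts are either all equal, or proportional to $\log a-\lambda$ as $a$ runs over the block sizes. Thus at non-exceptional densities these graphs have at most three asymptotically distinct part sizes. At suitable exceptional densities, every large extremal graph is close to a complete multipartite graph with more than $\log_2\log_2q$ of them.

### 1.3 A sketch of the proofs

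*The exchange inequality.* A collection of blocks of an optimal solution is itself optimal for a smaller problem $(q',s')$. Its *deficiency* is the number of its blocks minus $s'$. If the deficiency is at most $1$, we may redistribute the colours and re-optimise the weights without any weight becoming negative. This gives an exact second-order condition (Lemma 2.4).

*Two opposite moves.* Suppose that the smallest, second smallest and largest blocks have sizes $b\le u\le v-2$. We can bring $u$ and $v$ closer together, or push $b$ and $u$ further apart. Adding the two resulting inequalities eliminates the Lagrange multiplier, and shows that a deficiency of at most $1$ is in fact below $1/b$. Adding a block at most doubles the deficiency, so the bound spreads from three blocks to all of them. Singletons and linked blocks need separate arguments.

*Inside the windows.* Here an optimal solution roughly minimises the sum of cubes of the block sizes, given their sum and their sum of squares. This favours a greedy choice, in which each deviation is about the square root of the previous one.

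### 1.4 Organisation

Section 2 develops the tools and proves Lemma 1.3. Theorems 1.5, 1.6 and 1.7 are proved in Sections 3, 4 and 5. Section 6 discusses what remains open. Implied constants are absolute unless a subscript says otherwise.

## 2 Optimal solutions of Problem $(q,s)$

### 2.1 Elementary estimates

We use the standard bounds
$$\frac{2(z-1)}{z+1}<\log z<\frac{z-1}{\sqrt z}\qquad(z>1). \tag{2.1}$$
For $t>0$ let $\Delta_t:=\log(1+1/t)$. Then $1/(t+\frac12)<\Delta_t<1/\sqrt{t(t+1)}$. Also, $t\Delta_t$ increases and $(t+1)\Delta_t$ decreases with $t$. For distinct positive integers $i,j$, put
$$L(i,j):=\frac{\big(\log^2(i+1)-\log^2i\big)-\big(\log^2(j+1)-\log^2j\big)}{2(\Delta_i-\Delta_j)}.$$

**Lemma 2.1.**

(i) *We have $\Pi''<-2$ and $\Pi'(1/2)=0$. In particular, $\Pi$ is strictly increasing on $(0,1/2]$.*

(ii) *The function $L$ is symmetric and increasing in each argument. Moreover $L(1,2)>-0.43$, $L(1,3)>-0.29$, $L(1,4)>-0.21$ and $L(2,3)>0$.*

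(iii) *We have $L(i,j)<\log((i+j+1)/5)$.*

(iv) *If $2\le b\le u\le v-2$, then $2\big(L(u,v-1)-L(b-1,u)\big)>b(\Delta_{b-1}-\Delta_{v-1})$.*

*Proof.* The function $\Pi$ is symmetric about $1/2$, and (2.1) gives
$$\Pi''(t)=-\frac2{t(1-t)}-\frac{\log(1-t)}{t^2}-\frac{\log t}{(1-t)^2}<\frac{\sqrt{1-t}+\sqrt t-2}{t(1-t)}\le-4(2-\sqrt2).$$
This proves (i).

Let $\psi(t):=-t\log(2\sinh(t/2))$. Since $2\sinh(\Delta_i/2)=1/\sqrt{i(i+1)}$, we have $2\psi(\Delta_i)=\log^2(i+1)-\log^2i$. So $L(i,j)$ is the average of $\psi'$ between $\Delta_i$ and $\Delta_j$. From $\sinh z>z$ and $\coth z>1/z$ we obtain
$$\psi'(t)=-\log\Big(2\sinh\frac t2\Big)-\frac t2\coth\frac t2<-\log t-1,\qquad \psi''(t)=-\coth\frac t2+\frac t{4\sinh^2(t/2)}<-\frac1t.$$
The monotonicity in (ii) follows, and the four values are computed directly.

By convexity, the average of $-\log t$ over an interval is at most the mean of its values at the ends. Hence
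$$L(i,j)+1<\tfrac12\log\frac1{\Delta_i\Delta_j}<\log\frac{i+j+1}2,$$
which gives (iii) because $2e>5$.

For (iv), let $T$ be a uniformly random convex combination of $\Delta_{b-1},\Delta_u,\Delta_{v-1}$. The Hermite–Genocchi formula for second divided differences and Jensen's inequality give
$$\frac{2\big(L(u,v-1)-L(b-1,u)\big)}{\Delta_{b-1}-\Delta_{v-1}}=-\mathbb E\,\psi''(T)>\frac1{\mathbb ET}.$$
Finally, $3\,\mathbb ET\le\log\frac{b+2}{b-1}<3/\sqrt{(b+2)(b-1)}\le3/b$. ∎

### 2.2 First-order conditions and the proof of Lemma 1.3

Given a real $\lambda$, write $\xi_a:=\log a-\lambda$. Given also a partition of the colours with at most one linked pair, define its *$\lambda$-weighting* $\mathbf x$ as follows. A free block of size $a$ has weight $\xi_a$. Linked blocks of sizes $b\le u$ and their union, of size $c=b+u$, have the respective weights
$$\rho:=\log\frac cu,\qquad p:=\log\frac cb,\qquad y:=\xi_c-p-\rho=\log\frac{bu}c-\lambda.$$
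Write $(M\mathbf x)_A:=\sum_{B\cap A\ne\emptyset}x_B$. Then $\mathbf x$ is the unique weighting of these sets with $(M\mathbf x)_A=\xi_{|A|}$ for each of them. In particular, $\sum_Ax_A\xi_{|A|}=Y(\mathbf x)$. A free block contributes $\xi_a$ to $X(\mathbf x)$ and $\xi_a^2$ to $Y(\mathbf x)$. A linked pair and its union contribute $\xi_c$ to $X(\mathbf x)$, and their contribution to $Y(\mathbf x)$ is
$$\xi_c^2-2p\rho=\xi_b^2+\xi_u^2-y^2,\qquad\text{where }p\rho=\Pi(b/c). \tag{2.2}$$

Call an optimal solution *uniform* if it has no linked blocks and all its blocks have the same weight.

**Proposition 2.2.** *Let $\boldsymbol\alpha$ be optimal and not uniform. Then for some $\lambda$ the $\lambda$-weighting $\mathbf x$ of its support is a positive multiple of $\boldsymbol\alpha$, and $(M\mathbf x)_A\ge\xi_{|A|}$ for every non-empty $A\subseteq[q]$.*

*Proof.* The vector $M\boldsymbol\alpha$ is not constant on the support, so the gradients of the active constraints are linearly independent. The Karush–Kuhn–Tucker conditions give $\lambda\in\mathbb R$ and $\theta\ge0$ with $\theta(M\boldsymbol\alpha)_A\ge\log|A|-\lambda$ for all $A$, and with equality on the support. If $\theta=0$ then the support is $\{[q]\}$, contrary to $s>1$. Take $\mathbf x:=\theta\boldsymbol\alpha$. ∎

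*Proof of Lemma 1.3.* An unmarked shape with $r=s$ receives equal weights, which gives the value $\mu$. Every uniform optimal solution is of this kind, because $Y(\boldsymbol\alpha)=1/s$.

The $\lambda$-weighting of any shape has $X=r(\mu-\lambda)$ and $Y=r((\mu-\lambda)^2+\nu)$. So $X^2=sY$ if and only if $\nu s=(r-s)(\mu-\lambda)^2$. For $r\ne s$, the shape is therefore $s$-admissible precisely when some $\lambda$-weighting is positive and satisfies $X^2=sY$. In that case $\mathbf x/X$ is feasible, with objective value $\lambda+Y/X=\mathrm{val}(S,s)$. A non-uniform optimal solution has $r\ne s$ by Theorem 1.1(ii), so Proposition 2.2 completes the proof. ∎

A uniform optimal solution maximises the product of its block sizes. These sizes are therefore equitable, and the conclusions of Theorems 1.5 and 1.6 hold. *Until the end of Section 4, we fix a non-uniform optimal solution, with $\lambda$ and $\mathbf x$ as in Proposition 2.2.*

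**Lemma 2.3.**

(i) *If $v\ge2$ is the size of a free block and $A$ is another block, then $x_A\Delta_{|A|}\le\xi_v\Delta_{v-1}$.*

(ii) *If two blocks have sizes $b\le u$, then $e^{-\xi_b}+e^{-\xi_u}\le1$. In particular $\xi_u\ge\log2$, and if $b=1$ then $-\lambda\ge\Delta_u$.*

(iii) *If two free blocks have sizes $u$ and $v\ge u+2$, then*
$$\xi_u<\frac{\log(v/u)}{(v-u-1)\Delta_u}<\frac{v-u}{v-u-1}\le2.$$

*Proof.* For (i), move one colour from the free block to $A$, and also to the union if $A$ is linked. Keeping the weights preserves feasibility, so the objective cannot increase.

For (ii), let $A,B$ be the two blocks. By Proposition 2.2,
$$\xi_{b+u}\le(M\mathbf x)_{A\cup B}\le(M\mathbf x)_A+(M\mathbf x)_B=\xi_b+\xi_u,$$
which rearranges to the claim.

For (iii), Part (i) gives $\xi_u\Delta_u(1/\Delta_{v-1}-1/\Delta_u)\le\log(v/u)$. The derivative of $1/\Delta_t$ is $1/(t(t+1)\Delta_t^2)>1$, and $\log(v/u)<(v-u)\Delta_u$. ∎

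### 2.3 Deficiency and the exchange inequality

A *cluster* is a non-empty set $I$ of blocks containing both or neither of the linked blocks. Let $q_I$ be the number of its colours, and let $\mathbf x_I$ be the restriction of $\mathbf x$ to sets of these colours. Put
$$X_I:=X(\mathbf x_I),\qquad Y_I:=Y(\mathbf x_I),\qquad s_I:=X_I^2/Y_I.$$
The *deficiency* of $I$ is
$$D(I):=|I|-s_I=\min_{t\in\mathbb R}\big(|I|-2tX_I+t^2Y_I\big).$$
Hence $D(I\cup J)\ge D(I)+D(J)$ for disjoint clusters $I,J$. If all blocks of $I$ are free, then $D(I)=\min_t\sum_{A\in I}(1-t\xi_{|A|})^2$. Two free blocks of sizes $a,a'$ have deficiency
$$\frac{(\xi_a-\xi_{a'})^2}{\xi_a^2+\xi_{a'}^2}. \tag{2.3}$$
Since $\xi_c>p+\rho$, the linked pair has deficiency
$$2-\frac{\xi_c^2}{\xi_c^2-2p\rho}>\frac{(p-\rho)^2}{p^2+\rho^2}. \tag{2.4}$$
Thus $D$ is non-negative and monotone under inclusion. The cluster of all $k$ blocks has deficiency $k-s$.

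No other set in the support meets the colours of $I$. So, if $|I|\ge2$, then $\mathbf x_I/X_I$ is optimal for Problem $(q_I,s_I)$, with value $\lambda+Y_I/X_I$. In particular, if $\mathbf w\ge0$ uses only the colours of $I$, then
$$X(\mathbf w)=X_I\ \text{ and }\ Y(\mathbf w)=Y_I\quad\Longrightarrow\quad\sum_Aw_A\xi_{|A|}\le Y_I. \tag{2.5}$$
Also, Theorem 1.1(ii) shows that $D(I)<1$ whenever $I$ contains the linked pair.

The next lemma is our main tool.

**Lemma 2.4** (Exchange inequality). *Let $I$ be a cluster of $k\ge2$ blocks with $D(I)\le1$. Let $a_1',\dots,a_k'$ be positive integers with sum $q_I$, and put $X':=\sum_i\xi_{a_i'}$ and $Y':=\sum_i\xi_{a_i'}^2$. Then*
$$D(I)\,(Y'-Y_I)\le(X'-X_I)^2.$$
*Equality holds if the unmarked shape $(a_1',\dots,a_k')$ is also optimal for Problem $(q_I,s_I)$.*

*Proof.* Drop the index $I$. Put $\varepsilon:=X'-X$, $V:=Y-X^2/k=DY/k$ and $V':=Y'-X'^2/k$. Write $\xi_{a_i'}=X'/k+\sqrt{V'}g_i$, where $\mathbf g$ is a unit vector with sum zero. Let $w_i:=X/k+\sqrt Vg_i$. Then $\sum w_i=X$ and $\sum w_i^2=Y$.

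If some $w_i$ were negative, the other $k-1$ would have sum greater than $X$. The Cauchy–Schwarz inequality would then give $(k-1)Y>X^2$, that is, $D>1$. So we may put the weights $w_i$ on disjoint sets of sizes $a_i'$. By (2.5), $XX'/k+\sqrt{VV'}\le Y$, that is,
$$\sqrt{VV'}\le V-X\varepsilon/k.$$
Square this and substitute $V'=V+(Y'-Y)-(2X\varepsilon+\varepsilon^2)/k$. The result is $V(Y'-Y)\le\varepsilon^2Y/k$, as required.

By Cauchy–Schwarz again, $\mathbf w$ maximises $\sum w_i\xi_{a_i'}$ among vectors with the given sum and sum of squares. So if the new shape is optimal, equality holds at every step. ∎

We will often move a single colour. Replacing sizes $(i,j+1)$ by $(i+1,j)$, where $i\ne j$, changes $\sum\xi_a$ and $\sum\xi_a^2$ by
$$\varepsilon:=\Delta_i-\Delta_j\qquad\text{and}\qquad2\varepsilon\big(L(i,j)-\lambda\big) \tag{2.6}$$
respectively.

## 3 Standard shapes

### 3.1 Free blocks

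We first check that the exchange inequality applies to three blocks.

**Lemma 3.1.** *Three free blocks of sizes $b\le u\le v-2$ have deficiency at most $1$.*

*Proof.* Suppose not, and let $h:=\log(v/u)$. Then $(\xi_b+\xi_u+\xi_v)^2<2(\xi_b^2+\xi_u^2+\xi_v^2)$. As $\xi_v$ is the largest of the three, this means that $\sqrt{\xi_v}>\sqrt{\xi_b}+\sqrt{\xi_u}$, that is, $h>\xi_b+2\sqrt{\xi_b\xi_u}$. Lemma 2.3(ii) gives
$$h>H(\xi_u),\qquad\text{where }H(z):=-\log(1-e^{-z})+2\sqrt{\Pi(e^{-z})}.$$
By Lemma 2.1(i), $H$ decreases on $[\log2,\infty)$. Since $\log2\le\xi_u<2$, we get $h>H(2)>1.22$.

On the other hand, $(v-u-1)\Delta_u\ge(e^h-2)u\Delta_u\ge(e^h-2)\log2$. So Lemma 2.3(iii) gives
$$\xi_u<K(h):=\frac h{(e^h-2)\log2},$$
and $K$ decreases on $(\log2,\infty)$. Using the two bounds alternately, we obtain
$$\xi_u<K(1.22)<1.3,\quad h>H(1.3)>1.6,\quad\xi_u<K(1.6)<0.8,\quad h>H(0.8)>1.9.$$
Then $\xi_u<K(1.9)<0.6<\log2$, a contradiction. ∎

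**Lemma 3.2.** *There are no three free blocks of sizes $1,u,v$ with $v\ge u+2$.*

*Proof.* Suppose that there are, and let $D$ be their deficiency. Put $z:=\xi_1=-\lambda$, $h:=\log v$ and $t:=z/h$. Lemma 2.3 gives $\Delta_u\le z<2-\log u$. By Lemma 3.1, we may apply Lemma 2.4 to the move $(u,v)\to(u+1,v-1)$. By (2.6),
$$2D\big(L(u,v-1)+z\big)\le\varepsilon:=\Delta_u-\Delta_{v-1}. \tag{3.1}$$

Suppose first that $u\ge2$. Then $h\ge\log4$, $t<1$ and $L(u,v-1)>0$. So $2Dz<\Delta_u\le\min\{z,\Delta_2\}$, and in particular $D<1/2$. By (2.3) we have $D\ge1/(2t^2+2t+1)$, whence $t>1/3$. But then
$$2Dz\ge\frac{2h}{2t+2+1/t}\ge\frac6{17}\log4>\Delta_2,$$
a contradiction.

Now let $u=1$. Here $D=2/(3t^2+2t+1)$, and (3.1) reads
$$4\big(L(1,v-1)+z\big)\le\varepsilon\Big(\frac{3z^2}{h^2}+\frac{2z}h+1\Big).$$
The left side is linear in $z$ and the right side is convex. So it suffices to refute the inequality at $z=\log2$ and $z=2$. In the last two columns below, the first number is a lower bound for the left side and the second is an upper bound for the right side.

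| $v$ | $L(1,v-1)>$ | $\varepsilon<$ | $h>$ | $z=\log2$ | $z=2$ |
|---|---|---|---|---|---|
| $3$ | $-0.43$ | $0.29$ | $1.09$ | $1.05>1.02$ | $6.2>4.3$ |
| $4$ | $-0.29$ | $0.41$ | $1.38$ | $1.61>1.14$ | $6.8>4.2$ |
| $\ge5$ | $-0.21$ | $0.70$ | $1.60$ | $1.93>1.71$ | $7.1>5.8$ |

Every case gives a contradiction. ∎

**Proposition 3.3.** *Let $I$ be a set of at least three free blocks. Let $b,u,v$ be the smallest, second smallest and largest sizes in $I$, counted with multiplicity. If $v\ge u+2$, then*
$$b\ge2,\qquad D(I)<1/b,\qquad\xi_v<4\xi_b,\qquad v<6b.$$

*Proof.* Lemma 3.2 gives $b\ge2$. Let $J\subseteq I$ contain the three named blocks, and suppose that $D(J)\le1$. Apply Lemma 2.4 to $J$ with each of the moves $(u,v)\to(u+1,v-1)$ and $(b,u)\to(b-1,u+1)$. By (2.6),
$$2D(J)\big(L(u,v-1)-\lambda\big)\le\Delta_u-\Delta_{v-1},\qquad2D(J)\big(\lambda-L(b-1,u)\big)\le\Delta_{b-1}-\Delta_u.$$
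Adding these and using Lemma 2.1(iv), we get $D(J)<1/b\le1/2$.

Let $t$ attain the minimum defining $D(J)$, and add to $J$ a further block of $I$, of size $a$. The deficiency increases by at most
$$(1-t\xi_a)^2\le\max\{(1-t\xi_b)^2,(1-t\xi_v)^2\}\le D(J),$$
so it stays below $1$. Starting from Lemma 3.1, induction gives $D(I)<1/b$.

Since $D(I)<1/2$, formula (2.3) gives $\xi_v<4\xi_b$. Lemma 2.3(i) now yields $\Delta_b<4\Delta_{v-1}$, so $v<4b+3<6b$. ∎

### 3.2 Linked blocks

Suppose that there are linked blocks, of sizes $b\le u$. We keep the notation $c,p,\rho,y$ from Section 2.2.

**Proposition 3.4.** *If $b=1$, then the sizes of the blocks other than this singleton are equitable.*

*Proof.* Here $c=u+1$ and $y=-\lambda-\Delta_u>0$. For $j\ge2$ write $\Pi_j:=\Pi(1/j)=\Delta_{j-1}\log j$. This sequence is strictly decreasing.

We first show that every free block has size at most $c$. Suppose that a free block $B$ has size $v>c$. Replace the linked pair by its union, with weight $\xi_c$. Split $B$ into a singleton of weight $\Pi_c/\log v$ and a set of size $v-1$ and weight $\log v$. Leave on $B$ itself the remaining weight $-\lambda-\Pi_c/\log v$, which exceeds $y$. On the cluster concerned, this preserves both $X$ and $Y=\xi_c^2+\xi_v^2-2\Pi_c$. However, the sum in (2.5) becomes $\xi_c^2+\xi_v^2-\Pi_c-\Pi_v>Y$, a contradiction.

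Now suppose that the proposition fails. Then there is a free block $A$, of size $a$, for which one of the following holds.

1. We have $a\le u-2$. Let $B$ be the linked block of size $u$.
2. We have $a=u-1$, and there is a free block $B$ of size $u+1$.

Let $I$ consist of $A$, $B$ and the linked pair, so $|I|=3$ in Case 1 and $|I|=4$ in Case 2. Write $X,Y$ for $X_I,Y_I$, and put $v:=|B|$. Move one colour from $B$ to $A$, keeping the same two blocks linked. Let $\mathbf x'$ be the $\lambda$-weighting of the resulting cluster, and put $X':=X(\mathbf x')$ and $Y':=Y(\mathbf x')$.

By Lemma 2.3(ii), $-\lambda\ge\Delta_a$. The larger linked block still has size greater than $a$, so the new weight $y'$ of the union satisfies $0<y'\le y$. Thus $\mathbf x'\ge0$. Also $L(a,v-1)+\Delta_a>0$ by Lemma 2.1(ii). The second expression in (2.2) now gives
$$Y'-Y=2(\Delta_a-\Delta_{v-1})\big(L(a,v-1)-\lambda\big)+y^2-y'^2>0. \tag{3.2}$$

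In both cases, two maximal sets of sizes $a,c$ have been replaced by sets of sizes $a+1,c-1$. So $X'-X=\varepsilon:=\Delta_a-\Delta_u>0$. The term $p\rho$ has not decreased, so the first expression in (2.2) gives $Y'-Y\le2\varepsilon(L(a,u)-\lambda)$.

Equal weights on an equitable partition into $|I|$ sets are feasible for Problem $(q_I,s_I)$. Hence
$$\lambda+\frac YX\ge\log\Big\lfloor\frac{q_I}{|I|}\Big\rfloor\ge\log\frac{a+c}5>L(a,u).$$
The middle inequality uses $q_I=a+c\ge5$ in Case 1, and $q_I=3c-2$, $a=c-2\ge1$ in Case 2. The last is Lemma 2.1(iii). It follows that $Y'/Y\le1+2\varepsilon/X\le(X'/X)^2$, that is, $X'^2/Y'\ge s_I$.

Let $r:=|I|-1$, so that $r<s_I$. For $t\ge0$, obtain $\mathbf w_t$ from $\mathbf x'$ by adding $t$ to the weight of each of the $r$ maximal sets. Then
$$X(\mathbf w_t)=X'+rt,\qquad Y(\mathbf w_t)=Y'+2tX'+rt^2,$$
and the sum in (2.5) equals $Y'+tX'$. The ratio $X(\mathbf w_t)^2/Y(\mathbf w_t)$ is at least $s_I$ at $t=0$ and tends to $r$. So it equals $s_I$ for some $t\ge0$. For this $t$, inequality (3.2) gives
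$$(Y'+tX')^2=Y'\,Y(\mathbf w_t)+t^2(X'^2-rY')>Y\,Y(\mathbf w_t).$$
Thus $\sqrt{Y/Y(\mathbf w_t)}\,\mathbf w_t$ contradicts (2.5). ∎

**Proposition 3.5.** *Suppose that $b\ge2$, and let $D$ be the deficiency of the set of all blocks. Then every block has size at least $2$ and less than $10b$. Moreover, $D<2/(b+1)$ and $D=O(b^{-2})$.*

*Proof.* We compare the linked sizes $(b,u)$ with $(b-1,u+1)$. Put
$$j:=u-b,\quad p':=p+\Delta_{b-1},\quad\rho':=\rho-\Delta_u,\quad\eta:=\Delta_{b-1}-\Delta_u,\quad\kappa:=p\rho-p'\rho'.$$
Lemma 2.1(i) and (2.1) give
$$\kappa=\Pi\Big(\frac bc\Big)-\Pi\Big(\frac{b-1}c\Big)>\frac{j+1}{c^2},\qquad\eta^2<\frac{(j+1)^2}{bu(b-1)(u+1)}. \tag{3.3}$$
Let $w_1,w_2>0$ satisfy $w_1w_2=p\rho$ and $w_1+w_2\le\xi_c$. Put these weights on disjoint sets of sizes $b-1$ and $u+1$, and put $\xi_c-w_1-w_2$ on their union. Then (2.5) gives
$$w_1p'+w_2\rho'\ge2p\rho. \tag{3.4}$$
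Taking $(w_1,w_2)=(\rho,p)$, we get $p\Delta_u\le\rho\Delta_{b-1}$. As $\rho<b\Delta_u$, it follows that $p<b\Delta_{b-1}\le\log4$. Hence $u<3b$.

We claim that $y<\eta$. Otherwise $p'+\rho'=p+\rho+\eta\le\xi_c$. Since $p'\rho'<p\rho<(p'+\rho')^2/4$, there is $0<t<(p'-\rho')/2$ such that $w_1:=\rho'+t$ and $w_2:=p'-t$ have product $p\rho$. Then $\kappa=t(p'-\rho'-t)>t^2$, and
$$w_1p'+w_2\rho'=2p'\rho'+\kappa+t^2<2p\rho.$$
This contradicts (3.4), and the claim follows.

Apply Lemma 2.4 to the set of all blocks, replacing $(b,u)$ by $(b-1,u+1)$. We have $X'-X=\xi_c-p'-\rho'=y-\eta$ and $Y'-Y=(y-\eta)^2+2\kappa$. Using $0<y<\eta$, (3.3), $c^2\le16bu/3$ and $j+1\le2(u+1)/3$, we obtain
$$\frac D{1-D}<\frac{\eta^2}{2\kappa}<\frac{8(j+1)}{3(b-1)(u+1)}<\frac2{b-1}.$$
So $D<2/(b+1)$ and $D=O((j+1)/b^2)$. On the other hand, (2.4) gives $D=\Omega(j^2/b^2)$, since $p-\rho=\log(u/b)$ and $\rho\le p<\log4$. Thus $j=O(1)$ and $D=O(b^{-2})$.

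It remains to bound the sizes of the free blocks. We have
$$\xi_b=\rho+y<\rho+\eta=\log\frac{bc}{(b-1)(u+1)}<\log3.$$
If some block were a singleton, Lemma 2.3(ii) would give $\xi_b\ge\log(b+1)\ge\log3$. So there is none. For a free block of size $zb$, Lemma 2.3(i) gives
$$\frac{0.37}b<\frac{\log4}{3b}\,u\Delta_u\le p\Delta_u\le\xi_{zb}\Delta_{zb-1}<\frac{\log(3z)}{b(z-1/2)}.$$
Here we used $u\Delta_u\ge2\Delta_2$ and the concavity of $\log(1+t)$ on $[0,3]$. The inequality forces $z<10$. ∎

### 3.3 The proof of Theorem 1.5

Suppose that an optimal solution with $k$ blocks does not have standard shape. It is not uniform, so $k-s>0$ by (2.3) or (2.4). Its largest block has size at least $q/k$.

If no blocks are linked, Proposition 3.3 applies to the set of all blocks. All sizes are at least $b\ge2$, and $k-s<1/b<6k/q$.

If two blocks are linked, Proposition 3.4 shows that the smaller has size $b\ge2$. By Proposition 3.5, all sizes are at least $2$, and $k-s<2/(b+1)<20k/q$.

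In both cases $k-s<2/3$ and $k=\lceil s\rceil\le q/2$, so $s$ is exceptional. Formula (1.2) follows from Lemma 1.3 and Theorem 1.1(i). ∎

## 4 Lacunary shapes

The first lemma shows that deleting the smallest block reduces the range of the sizes to at most a constant times its square root.

**Lemma 4.1.** *There is an absolute constant $C_0\ge1$ such that, if $b,u,v$ are the smallest, second smallest and largest sizes among ten free blocks, then $(v-u)^2\le C_0(v-b)$.*

*Proof.* Put $R:=v-b$, and suppose that $(v-u)^2>C_0R$ with $C_0$ large. Then $R\ge v-u>C_0$, and Lemma 2.3 gives $\log2\le\xi_u<1.1$. By Proposition 3.3 and (2.3), the deficiency $D$ of the ten blocks satisfies
$$\Omega(R^2/b^2)\le D<1/b. \tag{4.1}$$
So $R=O(\sqrt b)$ and $R/b=O(1/C_0)$. Hence all real $t$ with $|t-b|\le5R$ satisfy $0.6<\xi_t<1.2$ and
$$-\frac4{b^3}\le\frac{d^3}{dt^3}\xi_t^2=\frac{4\xi_t-6}{t^3}\le-\frac1{b^3},\qquad\frac{d^3}{dt^3}\xi_t=O(b^{-3}). \tag{4.2}$$

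Let the sizes $a_1,\dots,a_{10}$ have mean $\bar a$ and variance $\sigma^2$, so $R/5\le\sigma\le R/2$. Put
$$\beta:=\bar a-3\sigma,\qquad\gamma:=\bar a+\sigma/3,\qquad P(t):=(t-\beta)(t-\gamma)^2.$$
The deviations $a_i-\bar a$ have sum zero and sum of squares $10\sigma^2$. So Cauchy–Schwarz gives $b\ge\bar a-3\sigma$ (Samuelson's inequality) and $u\ge\bar a-2\sigma$. One of $u,v$ is at distance at least $(v-u)/2$ from $\gamma$. Thus $Z:=\sum_iP(a_i)$ has non-negative terms, and
$$C_0R^2/20\le Z=O(R^3). \tag{4.3}$$

We now construct integers $a_1',\dots,a_{10}'$ with the same sum and the same sum of squares. Let $a_1'=\beta+\theta$ be the integer with $1\le\theta<2$. Begin with the other nine equitable and of the correct sum. The sum of squares then falls short of its target by
$$10\sigma^2-\tfrac{10}9(3\sigma-\theta)^2+O(1)=\tfrac{20}3\sigma\theta+O(1).$$
This is a positive integer of size $O(R)$. It is even, because the two lists have the same sum. By Lagrange's four-square theorem, it equals $2(t_1^2+\dots+t_4^2)$ for some integers $t_i$. The nine equitable entries contain four disjoint pairs of equal entries. Add $t_i$ to one entry of the $i$-th pair and subtract it from the other. This gives the required list. Its last nine entries are $\gamma+O(\sqrt R)$, so $Z':=\sum_iP(a_i')=O(R^2)$, again with non-negative terms.

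For a smooth $\varphi$, let $\varphi_0$ be the polynomial of degree at most two that agrees with $\varphi$ at $\beta$ and $\gamma$ and has the same derivative at $\gamma$. The Hermite remainder formula gives $\varphi(t)-\varphi_0(t)=\varphi'''(\zeta)P(t)/6$ for some $\zeta$ in the convex hull of $t,\beta,\gamma$. The sums of $\varphi_0$ over the two lists agree. So, in the notation of Lemma 2.4, (4.2) and (4.3) give
$$Y'-Y\ge\frac{Z-4Z'}{6b^3}\ge\frac Z{12b^3},\qquad X'-X=O\Big(\frac Z{b^3}\Big).$$
That lemma yields $D=O(Z/b^3)=O(R^3/b^3)$. Since $R/b=O(1/C_0)$, this contradicts (4.1) when $C_0$ is large. ∎

The second lemma deals with sizes that are close together.

**Lemma 4.2.** *Let $R\ge2$ be an integer. If there are $N$ free blocks of size $u$ and $N$ free blocks of size $v=u+R$, then $N=O_R(1)$.*

*Proof.* Assume that $N\ge2R$, and let $D$ be the deficiency of these $2N$ blocks. By Proposition 3.3 and Lemma 2.3(iii), we have $u\ge2$, $D<1$, $\xi_u<2$ and $\xi_v<8$. Superadditivity and (2.3) give $D=\Omega(N/u^2)$.

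Let $\eta_t:=\Delta_{t-1}-\Delta_t=-\log(1-t^{-2})$, and put
$$\varepsilon:=\Delta_u-\Delta_{v-1}=\eta_{u+1}+\dots+\eta_{v-1},\qquad\zeta:=(R-1)\eta_u-\varepsilon.$$
Then $0<\zeta=O_R(u^{-3})$. Write $L_0:=L(u-1,u)$ and $L_1:=L(u,v-1)$.

We apply Lemma 2.4 twice. The first time, we make the move $(u,v)\to(u+1,v-1)$. The second time, we also make $R-1$ moves $(u,u)\to(u-1,u+1)$ on other blocks. This gives
$$2D(L_1-\lambda)\le\varepsilon,\qquad2D\big(\varepsilon(L_1-\lambda)-(\varepsilon+\zeta)(L_0-\lambda)\big)\le\zeta^2.$$
Add $\zeta$ times the first inequality to the second, and divide by $\varepsilon+\zeta$. We get $2D(L_1-L_0)\le\zeta$. By Lemma 2.1(iv), $2(L_1-L_0)>u\eta_u>1/u$. Hence $D=O_R(u^{-2})$, and so $N=O_R(1)$. ∎

*Proof of Theorem 1.6.* Let the free blocks have sizes $a_1\le\dots\le a_\ell$. We may assume that $\ell\ge10$. Put $R_i:=a_\ell-a_i$. For $i\le\ell-9$, Lemma 4.1 applied to $a_i,\dots,a_{i+8},a_\ell$ gives $R_{i+1}^2\le C_0R_i$. By induction,
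$$R_i\le C_0q^{2^{1-i}}\qquad\text{for all }i\le\ell-8.$$
In particular, the $a_i$ with $\log_2\log_2q+1\le i\le\ell-8$ lie within $2C_0$ of $a_\ell$. By Lemma 4.2, all but $O(1)$ of these belong to $\{a,a+1\}$, for some $a\in[q]$ within $2C_0$ of $a_\ell$. Delete the $O(1)$ others, the last eight free blocks and the linked blocks. Delete also the at most one block with $\log_2\log_2q<i<\log_2\log_2q+1$. This shows that the shape is $C$-lacunary for an absolute constant $C$.

To count $C$-lacunary shapes, note that there are $q^{O(1)}$ choices for $a$, for $t$, for the multiplicities of $a$ and $a+1$, for the other deleted entries and for the marked pair. The remaining entries can be chosen in at most
$$\prod_{i\le t}3Cq^{2^{1-i}}\le(3C)^{\log_2\log_2q}\,q^2$$
ways. The last assertion of the theorem follows from Lemma 1.3. ∎

## 5 Non-standard optimal solutions

We first restrict the optimal solutions when $s$ is slightly below a divisor of $q$.

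**Lemma 5.1.** *There is an absolute constant $C_1$ with the following property. Let $q=ka$ with integers $k,a\ge2$, and let $s=k-D$, where $C_1/a^2\le D\le1/(C_1a)$. Then every optimal solution has exactly $k$ blocks, all free, and each has weight $\xi=\Theta(1)$ in its $\lambda$-weighting. Their sizes $a+d_i$ satisfy $\sum_id_i^2=\Theta(Da^2)$.*

*Proof.* Let $C_1$ be large. Suppose that two blocks, of sizes $b\le u$, are linked. Then there are $k$ blocks. If $b\ge2$, Proposition 3.5 gives $b>a/10$ and $D=O(a^{-2})$. If $b=1$, Proposition 3.4 gives $u\ge a\ge2$, and (2.4) gives $D>1/3$. Both conclusions are false, so all blocks are free.

Let there be $k'\ge k$ blocks, with sizes $a_i$ and weights $\alpha_i$. Put $t_i:=s\alpha_i$ and $z_i:=\sqrt{sa_i/q}\ge(2a)^{-1/2}$. Then $\sum t_i=\sum t_i^2=\sum z_i^2=s$. Equal weights on $k$ blocks of size $a$ are feasible, so $\sum\alpha_i\log a_i\ge\log a$. Hence
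$$\sum_i\Big((t_i-z_i)^2+2t_i(z_i-1-\log z_i)\Big)=-2\sum_it_i\log z_i\le s\log\frac ks\le D.$$
All terms on the left are non-negative. In particular $|t_i-z_i|\le\sqrt D\le z_i/2$, so $2t_i\ge z_i$. Since $z(z-1-\log z)\ge\frac12\min\{z,1\}(z-1)^2$ for $z>0$, we get $\sum(z_i-1)^2\le2\sqrt{2a}\,D$. Therefore
$$k'-s=\sum_i(1-t_i)^2\le2D+4\sqrt{2a}\,D<1,$$
and $k'=k$.

As $D>0$, the solution is not uniform, and its block sizes are not all equal. Their mean is an integer, so the smallest size $b$ and the largest size $v$ differ by at least $2$. Lemma 2.3 gives $\xi_b<2$ and $\xi_v\ge\log2$, while (2.3) gives $\xi_v<4\xi_b$. So every $\xi_{a_i}$ is $\Theta(1)$, and
$$\frac1k\sum_{i<j}(\log a_i-\log a_j)^2=Y(\mathbf x)-\frac{X(\mathbf x)^2}k=\frac{D\,Y(\mathbf x)}k=\Theta(D).$$
Also $v/b=e^{\xi_v-\xi_b}=O(1)$, so the left side is $\Theta(a^{-2}\sum_id_i^2)$. ∎

For $k-1<s<k$, every unmarked shape with $k$ entries, not all equal, is $s$-admissible. Indeed, $k$ real numbers with sum $X>0$ and sum of squares less than $X^2/(k-1)$ are all positive. Write $\tau(j):=j(j+1)$.

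### 5.1 The proof of Theorem 1.7(i)

Define $j_1:=1$, $N_t:=\tau(j_1)+\dots+\tau(j_t)$ and $j_{t+1}:=N_t$. The sequence $(j_t)$ begins $1,2,8,80$, and $N_t=3^{2^{t-1}}-1$.

**Claim 5.2.** *Among finite multisets of integers other than $0$ and $-1$ with $\sum\tau(j)=N_t$, the sum $\sum j\tau(j)$ is maximised only by $\{j_1,\dots,j_t\}$.*

*Proof of Claim.* For $t=1$ the options are $\{1\}$ and $\{-2\}$. For the step from $t$ to $t+1$, let $J:=j_{t+1}$, so that $N_{t+1}=J(J+2)<\tau(J+1)$. Thus no entry exceeds $J$. If no entry equals $J$, the sum is at most $(J-1)J(J+2)<J\tau(J)$, which is not optimal. So a maximiser contains $J$. Remove it and use induction. ∎

Let $t$ be large. Put $N:=N_t$, $k:=N$, $a:=N^3$, $q:=ka$ and $s:=k/(1+a^{-2})$. Then $k-s=N/(a^2+1)$, so Lemma 5.1 applies.

Let $\mathbf d\in\mathbb Z^k$ have sum zero and $W:=\sum d_i^2=\Theta(N)$, and put $T:=\sum d_i^3$. For the unmarked shape $S=(a+d_i)_{i\in[k]}$, Taylor expansion gives
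$$k(\mu-\log a)=-\frac W{2a^2}+\frac T{3a^3}+O\Big(\frac{N^2}{a^4}\Big),\qquad k\nu=\frac W{a^2}-\frac T{a^3}+O\Big(\frac{N^2}{a^4}\Big).$$
Since $k\,\mathrm{val}(S,s)=k\mu+\sqrt{Nk\nu}/a$, it follows that
$$k\big(\mathrm{val}(S,s)-\log a\big)=\frac N{2a^2}-\frac{(\sqrt W-\sqrt N)^2}{2a^2}+\frac T{a^3}\Big(\frac13-\frac12\sqrt{\frac NW}\Big)+O\Big(\frac1{Na^3}\Big).$$
The term involving $T$ is $O(N^{-3/2}a^{-2})$, whereas $W\ne N$ causes a loss of $\Omega(N^{-1}a^{-2})$. If $W=N$, that term equals $-T/(6a^3)$, and a unit change in $T$ outweighs the error.

The value $W=N$ is attained by the vector $\mathbf d^*$ whose non-zero entries are $-j_1,\dots,-j_t$ and $j_1+\dots+j_t$ ones. There are fewer than $N=k$ of these entries. Thus every optimal solution has $W=N$ and, subject to this, the least possible $T$.

Now $\sum\tau(-d_i)=W$ and $\sum(-d_i)\tau(-d_i)=W-T$. By Claim 5.2, the optimal vector is $\mathbf d^*$ up to order. The block sizes are therefore $a+1$, $a$ and $a-j_1,\dots,a-j_t$. There are $t+2$ of them, and
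$$\log_2\log_2q<\log_2(2^{t+1}\log_23)<t+2.\qquad∎$$

### 5.2 The proof of Theorem 1.7(ii)

Let $a=k$ be large, and let $\delta>0$ be a small absolute constant. Suppose that, for every $D\in[\delta^2/a,\delta/a]$, some standard shape is optimal at $s=k-D$. We derive a contradiction, which proves the statement with $c=\delta^2$.

By Lemma 5.1, such a shape is $S_j$ for some $j=\Theta(a\sqrt D)$. Here $S_j$ has one entry $a-j$, then $j$ entries $a+1$, and all other entries equal to $a$. The values of $D$ at which a given $S_j$ is optimal form a closed set. For small $\delta$, no $S_j$ is optimal at both ends of the interval. So, by connectedness, there is $D$ at which two shapes $S_i$ and $S_j$ with $i<j$ are optimal. Let $\lambda$ be the multiplier of the solution with shape $S_i$.

For any function $\varphi$, Newton's interpolation formula shows that the sum of $\varphi$ over $S_l$ is
$$k\varphi(a)+\tau(l)\,\varphi[a-l,a,a+1],$$
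where the brackets denote a divided difference. Let $A_l$ and $B_l$ be this divided difference for $\varphi(t)=\xi_t$ and $\varphi(t)=\xi_t^2$ respectively. Both functions have third derivative $O(a^{-3})$ on $[a-j,a+1]$. So, for $1\le l,l'\le j$,
$$A_l=-\frac{1+o(1)}{2a^2},\qquad|A_l-A_{l'}|+|B_l-B_{l'}|=O\Big(\frac{|l-l'|}{a^3}\Big).$$
Put $\Gamma:=\tau(j)-\tau(i)\ge2j$, and note that $\tau(i)(j-i)\le j\Gamma$. Passing from $S_i$ to $S_j$ changes $X$ by $-(1+o(1))\Gamma/(2a^2)$ and $Y$ by $\Gamma(B_1+O(j/a^3))$. The equality case of Lemma 2.4 gives
$$D\big(B_1+O(j/a^3)\big)=(1+o(1))\frac\Gamma{4a^4}.$$
Next apply Lemma 2.4 to $S_i$ with the move $(a,a)\to(a-1,a+1)$. This gives $2DB_1\le4A_1^2=O(a^{-4})$. Combining the two estimates,
$$2j\le\Gamma\le O(1)+O(jDa)\le O(1)+O(\delta j).$$
Since $j\to\infty$ with $a$, this is impossible for small $\delta$. ∎

## 6 Concluding remarks

Our results give the exponential growth rate of $F(n,m;q)$ for fixed $q$, and the structure of extremal graphs up to $o(n^2)$ edges. They do not give the extremal graphs exactly, and they do not cover the case in which $q$ grows with $n$.

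Inside the exceptional windows, Theorem 1.6 gives a list of polynomial length, defined using a constant that we have not computed. Section 5.1 shows that the choice within this list depends on how an integer can be written as a sum of squares. We therefore do not expect a formula there as simple as (1.2).

We have not optimised the constant $20$ in Definition 1.4. By Theorem 1.7(ii) it cannot be replaced by a quantity tending to zero, and it would be interesting to know its best value.
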